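# Measures on Wasserstein space are determined by their values on balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K\subset\mathbb R^d$ be compact with nonempty interior. We prove that two finite Borel measures on the Wasserstein space $(\mathcal P(K),W_2)$ that agree on balls are equal. The same holds on the space of all compactly supported probability measures for every $W_p$, $1<p<\infty$, and on $\mathcal P_2(\mathbb R^d)$ under a moment condition on one of the two measures. We also prove a Cramér–Wold theorem: the law of a compactly supported random probability measure is determined by the one-dimensional laws of its Busemann functions. No regularity or finite-dimensionality is assumed.

## 1. Introduction

### The problem and previous results

A metric space has the *ball property* if any two finite Borel measures that agree on all closed balls are equal. Davies [6] constructed a compact metric space without it. Preiss and Tišer [10] proved that every separable Banach space has it. The property does not pass to subspaces, so an embedding into a Banach space does not help.

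In statistics, this is the identifiability assumption behind distance profiles and metric distribution functions [5, 7, 13]; see the discussion in [11]. Wasserstein space is one of the main spaces to which these methods are applied. The best available criteria are the following.

* Dubey, Chen and Müller [7, Proposition 1], building on Lyons [9], prove the ball property when a power of the metric has strong negative type. This covers $W_2$ for $d=1$. For $d\ge3$, no power of $W_2$ even has negative type. Otherwise the snowflake universality theorem [2] would embed a fixed power of every finite metric into Hilbert space with bounded distortion, which expanders rule out.
* Wang, Zhu, Pan, Zhu and Zhang [13] treat measures exhausted by directionally limited sets. Chen and Dubey [5, Theorem 1] treat asymptotically doubling measures. Both hypotheses are forms of finite-dimensionality.
* Van Delft [12] studies abstract characterizations of the ball property. To my knowledge, the property has not been established for Wasserstein space in any dimension $d\ge2$.

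A related question concerns Busemann functions, the analogues of linear functionals. Bonet, Cazelles, Drumetz and Courty [3] use them to project and compare laws of random measures. Akbari et al. [1, Remark 3.4] record that these projections "are not yet known to distinguish meta-measures in general".

### New results

Write $M_k(P)=\int|y|^k\,dP$. Let $\mathcal P_c(\mathbb R^d)$ be the set of compactly supported probability measures. Let $D_sQ$ be the image of $Q$ under $x\mapsto sx$. Define the maximal covariance
$$h(Q,P)=\max_{\pi\in\Pi(Q,P)}\int\langle x,y\rangle\,d\pi ,$$
where $\Pi(Q,P)$ is the set of couplings. For $s\ge0$,
$$W_2^2(D_sQ,P)=s^2M_2(Q)-2s\,h(Q,P)+M_2(P).\tag{1}$$
So if $M_2(Q)=1$, then $-h(Q,\cdot)$ is the Busemann function of the geodesic ray $s\mapsto D_sQ$.

**Theorem A (Cramér–Wold).** Let $\mu,\mu'$ be finite Borel measures on $\mathcal P_c(\mathbb R^d)$. If $h(Q,\cdot)_\#\mu=h(Q,\cdot)_\#\mu'$ for every finitely supported probability measure $Q$, then $\mu=\mu'$.

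**Theorem B (balls).** Let $d\ge1$.

1. For every $1<p<\infty$, the space $(\mathcal P_c(\mathbb R^d),W_p)$ has the ball property.
2. Let $\mu,\mu'$ be finite Borel measures on $\mathcal P_2(\mathbb R^d)$, and assume
$$\int_{\{M_2(P)\le r\}}M_k(P)\,d\mu(P)<\infty\qquad\text{for all }k,r\ge1.\tag{M}$$
Let $U\subset\mathbb R^d$ be nonempty and open. If $\mu$ and $\mu'$ agree on all closed $W_2$-balls whose centres are finitely supported in $U$, then $\mu=\mu'$.
3. In particular, $(\mathcal P(K),W_2)$ has the ball property for every compact $K\subset\mathbb R^d$ with nonempty interior.

Condition (M) is imposed on $\mu$ only. It holds whenever the mean measure of $\mu$ has all moments. It also holds for every law on Gaussian or log-concave measures, since these satisfy $M_k\le C_kM_2^{k/2}$.

Bachoc, González-Sanz, Loubes and Yao [4] attach to a law $\mu$ and an absolutely continuous $Q$ the *spatial distribution*
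$$S_\mu(Q)=\int\frac{\mathrm{Id}-T_{Q,P}}{W_2(Q,P)}\,d\mu(P)\in L^2(Q;\mathbb R^d).$$
Here $T_{Q,P}$ is the optimal map and $0/0=0$. Their depth is $1-\|S_\mu(Q)\|_{L^2(Q)}$.

**Corollary C.**

1. Let $\mu,\mu'$ be probability measures on $\mathcal P_2(\mathbb R^d)$, with $\mu$ satisfying (M). If $S_\mu(Q)=S_{\mu'}(Q)$ for all absolutely continuous $Q\in\mathcal P_2(\mathbb R^d)$, then $\mu=\mu'$.
2. Let $K$ be compact with nonempty interior, and fix $\gamma>0$. The functions $e^{-\gamma W_2^2(Q,\cdot)}$, $Q\in\mathcal P(K)$, span a dense subspace of $C(\mathcal P(K))$.
3. Let $K$ be compact. Let $\lambda$ be a probability measure with full support on $\mathcal P(\bar B)$, where $\bar B$ is the closed unit ball. Then
$$\int W_1\big(h(Q,\cdot)_\#\mu,\;h(Q,\cdot)_\#\mu'\big)\,d\lambda(Q)$$
is a metric on $\mathcal P(\mathcal P(K))$, and it induces weak convergence.

Part 1 is the Wasserstein analogue of Koltchinskii's theorem [8] that the spatial distribution determines a law on $\mathbb R^d$. Part 2 holds although these kernels are in general indefinite for $d\ge2$.

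I do not treat $p=1$, pairs of heavy-tailed laws that both violate (M), or the variant in which the centres must lie in the supports of $\mu$ and $\mu'$.

### The idea

The starting point is the idea of [4]: view $P$ from a centre through the initial velocity of the geodesic towards $P$, and average these velocities. Such an average is the first variation of a mean distance, so ball probabilities determine it. Higher moments of the velocity would determine the law. But differentiating further brings in derivatives of the optimal coupling, which need not exist.

We therefore use a degenerate centre, made of atoms on a half-line and one atom at its endpoint. Spreading the endpoint atom along a geodesic has first variation $h(Q,P_a)$, where $P_a$ is $P$ with a half-space cap of mass $a$ removed. Section 3 recovers all moments of this first variation by induction, without differentiating a coupling. So the hypothesis of Theorem A passes from $P$ to $P_a$. Section 4 repeats the cut until $P$ has been peeled into small pieces.

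The appearance of such a cut in a degenerate limit is familiar from the convergence of Brenier maps to Knothe maps [14].

**Remark.** Measures $Q$ supported on lines do not suffice in Theorem A. Let $P$ be uniform on the ellipse $\Sigma^{1/2}\bar B\subset\mathbb R^2$, where
$$\Sigma=\begin{pmatrix}1+u+v&w\\ w&1+u-v\end{pmatrix}.$$
Its projection in direction $\varphi$ depends only on $u+v\cos2\varphi+w\sin2\varphi$. Let $\chi$ be a nonzero smooth bump supported near $0$. The nonzero signed density $(\partial_u^2-\partial_v^2-\partial_w^2)\chi$ has zero image under each of these linear forms, as its Fourier transform shows.

## 2. Preliminaries

All spaces of measures carry the Borel σ-algebra of weak convergence. On $\mathcal P_p(\mathbb R^d)$ this is also the Borel σ-algebra of $W_p$.

We use $h$ and $W_1$ for pairs of nonnegative measures of equal mass. We write $|P|$ for the mass and $b(P)=\int y\,dP$. In Sections 2–4, the first argument of $h$ is finitely supported and the second has finite first moment. The following facts are standard.

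* **(h1)** $h(D_sQ,P)=s\,h(Q,P)$ for $s\ge0$, and translating $Q$ by $v$ adds $\langle v,b(P)\rangle$. If $Q$ is supported in $\{|x|\le\rho\}$, then $|h(Q,P)|\le\rho M_1(P)$ and $|h(Q,P)-h(Q,P')|\le\rho W_1(P,P')$.
* **(h2)** $h(Q_1+Q_2,P)=\sup\{h(Q_1,S)+h(Q_2,P-S):0\le S\le P,\ |S|=|Q_1|\}$.

**Caps.** Fix a unit vector $\theta$, and let $|P|=m$. For $0<t<m$ put
$$q(t)=\sup\{s:P(\langle\theta,y\rangle\ge s)\ge t\},\qquad L(t)=\int_0^tq(u)\,du .$$
The function $q$ is nonincreasing and left-continuous. Also $|q(t)|\le M_1(P)/\min(t,m-t)$ and $|L(t)|\le M_1(P)$.

The *cap* $C_t$ is the restriction of $P$ to $\{\langle\theta,y\rangle>q(t)\}$, plus the constant multiple of its restriction to $\{\langle\theta,y\rangle=q(t)\}$ that makes $|C_t|=t$. Put $C_0=0$ and $P_t=P-C_t$. Then $P_t$ decreases with $t$ and is a Borel function of $P$. The cap $C_t$ is carried by $\{\langle\theta,y\rangle\ge q(t)\}$, and $P_t$ is carried by $\{\langle\theta,y\rangle\le q(t)\}$.

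One-dimensional rearrangement gives:

* **(h3)** If $X$ is a nonincreasing step function on $(0,m)$, then $h\big(\int_0^m\delta_{X(u)\theta}\,du,\;P\big)=\int_0^mXq\,du$.

Call $\theta$ *generic* for $P$ if
$$(P\otimes P)\{(y,y'):y\ne y',\ \langle\theta,y-y'\rangle=0\}=0 .$$
In that case the restriction of $P$ to any hyperplane orthogonal to $\theta$ is a multiple, possibly zero, of a Dirac mass. Genericity passes to every measure $S\le P$.

**Null pairs.** Let $\nu$ be a finite signed measure on a measurable space $\Omega$. Let $P=P(\omega)$ be a measurable family of measures of the same mass $m$. Call the pair $(\nu,P)$

* *null* if the image of $\nu$ under $h(Q,P)$ is zero for every finitely supported $Q$ of mass $m$;
* *tame* if $M_1(P)$ is $|\nu|$-essentially bounded and $\int M_k(P)\,d|\nu|<\infty$ for all $k$.

**Lemma 1.** If $(\nu,P)$ is null and $f:\mathbb R^d\to\mathbb R$ is bounded and Borel, then $(f(b(P))\nu,P)$ is null.

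*Proof.* By (h1), $\int e^{is\,h(Q,P)+i\langle v,b(P)\rangle}d\nu=0$ for all $s\ge0$ and $v\in\mathbb R^d$. Complex conjugation gives the case $s<0$. So the image of $\nu$ under $(h(Q,P),b(P))$ is zero. ∎

For $0<a<m$, let $\mathcal F_a$ be the σ-algebra on $\Omega$ generated by $L(s)$, $0<s\le a$. By left-continuity, $q(a)$ is $\mathcal F_a$-measurable. Consider variables of the form
$$A=\sum_{j=1}^nw_jL(s_j),\qquad 0<s_1<\dots<s_n=a,\quad w_j>0.\tag{2}$$
Given such an $A$, put
$$X(u)=\sum_jw_j\mathbf 1_{\{u\le s_j\}},\qquad w=w_n,\qquad \Lambda_t=\int_t^a\delta_{X(u)\theta}\,du\quad(0\le t\le a).$$
Then $X$ is nonincreasing, $X\ge w>0$ on $(0,a]$, and $A=\int_0^aXq\,du$. The measure $\Lambda_t$ is finitely supported and does not depend on $\omega$.

**Lemma 2.** Suppose $M_1(P)$ is essentially bounded. If $\int e^{iA}d\nu=0$ for all $A$ of the form (2), then $\nu$ vanishes on $\mathcal F_a$. This is the case whenever $(\nu,P)$ is null.

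*Proof.* The integral is an entire function of $(w_1,\dots,w_n)$ that vanishes on the positive orthant. So it vanishes identically, and the image of $\nu$ under $(L(s_1),\dots,L(s_n))$ is zero. The π–λ theorem gives the first claim. For the second, (h3) gives $A=h(\Lambda_0+(m-a)\delta_0,P)$. ∎

## 3. Removing a cap preserves nullity

**Proposition 3.** Let $(\nu,P)$ be tame and null, and let $\theta$ be generic for $P(\omega)$ for $|\nu|$-almost every $\omega$. Then $(\nu,P_a)$ is tame and null for every $0<a<m$.

### 3.1 A deterministic interpolation

Fix $P$, $a$, a variable $A$ as in (2), and a finitely supported $Q$ of mass $m-a$. Choose $\rho>0$ so that $Q$ is supported in $\{|x|\le\rho\}$. For $\varepsilon>0$ and $0\le t\le a$, define
$$G(t)=\int_0^tXq\,du+h(\Lambda_t+D_\varepsilon Q,\;P_t).\tag{3}$$
Its endpoint values are
$$G(0)=h(\Lambda_0+D_\varepsilon Q,P),\qquad G(a)=A+\varepsilon\,h(Q,P_a).\tag{4}$$
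Put $\Phi(t)=G(0)-G(t)$. For $0<t\le a$, put $\Delta(t)=q(t)-q(a)\ge0$.

**Lemma 4.**

(a) $\Phi$ is continuous and nondecreasing on $[0,a]$, and $|G(t)-A|\le\varepsilon\rho M_1(P)$.

(b) If $\theta$ is generic for $P$, then $\Phi(a)/\varepsilon\to0$ as $\varepsilon\downarrow0$.

(c) For $0<t\le a$,
$$\Phi(t)\le\varepsilon\rho\int|y|\,\mathbf 1\{2\varepsilon\rho|y|>w\Delta(t)\}\,dP .$$

*Proof.* For $0\le S\le P$ with $|S|=m-a$, let
$$V(S)=\varepsilon\,h(Q,S)+h(\Lambda_0,P-S).$$
If $S\le P_t$, then $P-S=C_t+(P_t-S)$, and $C_t$ lies weakly above $P_t-S$ in direction $\theta$. By (h3),
$$h(\Lambda_0,P-S)=\int_0^tXq\,du+h(\Lambda_t,P_t-S).$$
Hence (h2) gives
$$G(t)=\sup\{V(S):0\le S\le P_t,\ |S|=m-a\}.\tag{5}$$
In particular $G$ is nonincreasing. For $\varepsilon=0$, (3) and (h3) give $G(t)=A$. Since $|\varepsilon h(Q,S)|\le\varepsilon\rho M_1(P)$, the bound in (a) follows from (5).

*An exchange inequality.* Let $0<t\le a$, and let $0\le S\le P$ have mass $m-a$. Put $S'=(S-P_t)^+$. Since $P_a\le P_t$ and $|S|=|P_a|$,
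$$|S'|\le|(S-P_a)^+|=|(P_a-S)^+| .$$
So we can choose $S''=c\,(P_a-S)^+$, with $0\le c\le1$, such that $|S''|=|S'|$. Set
$$\tilde S=S-S'+S'',\qquad T=S'+S''.$$
Then $|\tilde S|=m-a$ and $0\le\tilde S\le S\wedge P_t+(P_t-S)^+=P_t$. Moreover $S'\le C_t$, $S''\le P_a$ and $S''\le P-S$. In particular $T\le C_t+P_a\le P$.

For any $z\in\mathbb R^d$ we have $W_1(S,\tilde S)\le\int|y-z|\,dT$. Therefore
$$h(Q,\tilde S)\ge h(Q,S)-\rho\int|y-z|\,dT .$$

Next take an optimal coupling of $\Lambda_0$ and $P-S$, and a part of it whose second marginal is $S''$. In that part, replace the second coordinate by an independent point with law $S'/|S'|$. (If $S'=0$, do nothing.) The result is a coupling of $\Lambda_0$ and $P-\tilde S$. Each replacement raises $\langle\theta,y\rangle$ from a value at most $q(a)$ to a value at least $q(a)$. The first coordinate is $X(u)\theta$ with $X(u)\ge w$. Therefore
$$h(\Lambda_0,P-\tilde S)\ge h(\Lambda_0,P-S)+w\int|\langle\theta,y\rangle-q(a)|\,dT .$$
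Since $V(\tilde S)\le G(t)$, we obtain
$$V(S)-G(t)\le\int\Big(\varepsilon\rho|y-z|-w|\langle\theta,y\rangle-q(a)|\Big)\,dT.\tag{6}$$

*Continuity.* If $0\le t'<t$ and $S\le P_{t'}$, then $|T|\le2(t-t')$. By (5) and (6),
$$0\le G(t')-G(t)\le\varepsilon\rho\,\sup\{M_1(T):0\le T\le P,\ |T|\le2(t-t')\}.$$
The right side tends to $0$ with $t-t'$, because $M_1(P)<\infty$. This completes (a).

*Proof of (b).* Choose $z$ so that $P$ has no mass on $\{\langle\theta,y\rangle=q(a)\}\setminus\{z\}$. By (5) and (6) with $t=a$,
$$\frac{\Phi(a)}{\varepsilon}\le\int\Big(\rho|y-z|-\frac w\varepsilon|\langle\theta,y\rangle-q(a)|\Big)_+dP .$$
This tends to $0$ by dominated convergence.

*Proof of (c).* Since $S'\le C_t$,
$$\int|\langle\theta,y\rangle-q(a)|\,dT\ge\Delta(t)|S'|=\tfrac12\Delta(t)|T| .$$
So (6) with $z=0$ gives $\Phi(t)\le\int(\varepsilon\rho|y|-w\Delta(t)/2)_+\,dP$, which implies (c). ∎

**Lemma 5.** For an integer $k\ge1$, let
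$$I_\varepsilon=\int_{(0,a]}(\varepsilon+\Delta(t))^{k-1}\,d\Phi(t).$$
Then $\varepsilon^{-k}I_\varepsilon\le C(M_1(P)+M_k(P))$, with $C$ depending only on $k,\rho,w$. If $\theta$ is generic for $P$, then $\varepsilon^{-k}I_\varepsilon\to0$ as $\varepsilon\downarrow0$.

*Proof.* By Lemma 4, $\Phi(a)/\varepsilon$ is at most $2\rho M_1(P)$, and it tends to $0$ in the generic case. This settles $k=1$.

For $k\ge2$, use $(\varepsilon+\Delta)^{k-1}\le2^{k-1}(\varepsilon^{k-1}+\Delta^{k-1})$. It remains to treat
$$\varepsilon^{-k}\int\Delta^{k-1}d\Phi=(k-1)\int_0^\infty u^{k-2}\,\frac{d\Phi(\{t:\Delta(t)>\varepsilon u\})}{\varepsilon}\,du.\tag{7}$$
The set $\{\Delta>\varepsilon u\}$ is an initial interval of $(0,a]$. If it is nonempty, its $d\Phi$-measure is the supremum of $\Phi$ over it. By Lemma 4(c), the fraction in (7) is therefore at most
$$\min\Big\{\frac{\Phi(a)}\varepsilon,\ \rho\int|y|\,\mathbf 1\{2\rho|y|>wu\}\,dP\Big\}.$$
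The second entry does not depend on $\varepsilon$, and its integral against $(k-1)u^{k-2}du$ is $\rho(2\rho/w)^{k-1}M_k(P)$. This gives the bound. The first entry and dominated convergence give the limit. ∎

### 3.2 Proof of Proposition 3

Tameness is clear, since $P_a\le P$. We prove the following statement by induction on $k\ge0$.

**(H$_k$)** For every $a\in(0,m)$, every finitely supported $Q$ of mass $m-a$, and every bounded $\mathcal F_a$-measurable $g:\Omega\to\mathbb C$,
$$\int g\,h(Q,P_a)^k\,d\nu=0 .$$

This suffices. The variable $h(Q,P_a)$ is bounded, so the image of $\nu$ under it is zero once all its moments vanish.

(H$_0$) is Lemma 2. Let $k\ge1$ and assume (H$_j$) for all $j<k$. Fix $a$, $Q$ and a variable $A$ as in (2), and write $B=h(Q,P_a)$. By Lemma 2 applied to $B^k\nu$, it is enough to show
$$\int e^{iA}B^k\,d\nu=0.\tag{8}$$

Form $G,\Phi,\Delta$ for each $P(\omega)$. Below, $C$ denotes constants independent of $\omega,\varepsilon,t,t'$.

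Fix $0<t<t'\le a$, and put
$$r=\int_0^tXq\,du+q(t)\int_t^aX\,du,\qquad \tau(x)=e^{ir}\sum_{j=0}^{k-1}\frac{i^j(x-r)^j}{j!}.$$
Thus $\tau$ is the Taylor polynomial of $e^{ix}$ at $r$ of degree $k-1$. The variable $r$ is bounded and $\mathcal F_t$-measurable.

By (3), $\tau(G(t))$ is a polynomial of degree less than $k$ in $h(\Lambda_t+D_\varepsilon Q,P_t)$, with bounded $\mathcal F_t$-measurable coefficients. Since $\mathcal F_t\subset\mathcal F_{t'}$, the same holds for $\tau(G(t'))$ with $t'$ in place of $t$. The induction hypothesis, used at the levels $t$ and $t'$, gives
$$\int\tau(G(t))\,d\nu=\int\tau(G(t'))\,d\nu=0.\tag{9}$$

Next,
$$0\le r-A=\int_t^aX(u)\big(q(t)-q(u)\big)\,du\le C\Delta(t).$$
Together with Lemma 4(a), this shows that $G(t)$ and $G(t')$ both lie within $C(\varepsilon+\Delta(t))$ of $r$. The derivative of $e^{ix}-\tau(x)$ has modulus at most $|x-r|^{k-1}$. Subtracting (9), we get
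$$\Big|\int\big(e^{iG(t)}-e^{iG(t')}\big)\,d\nu\Big|\le C\int(\varepsilon+\Delta(t))^{k-1}\big(\Phi(t')-\Phi(t)\big)\,d|\nu|.\tag{10}$$

Fix $t_0\in(0,a)$. Sum (10) over a partition of $[t_0,a]$ and let the mesh tend to $0$. For each $\omega$, $\Delta$ is monotone and $\Phi$ is continuous and monotone, so the sums converge to $\int_{t_0}^a(\varepsilon+\Delta)^{k-1}d\Phi\le I_\varepsilon$. The sums are also uniformly bounded, because $\Delta(t_0)$ and $\Phi(a)$ are essentially bounded. Now let $t_0\downarrow0$, using the continuity of $G$. This yields
$$\Big|\int\big(e^{iG(0)}-e^{iG(a)}\big)\,d\nu\Big|\le C\int I_\varepsilon\,d|\nu|=o(\varepsilon^k).$$
The last step uses Lemma 5, tameness and dominated convergence.

By (4) and nullity, $\int e^{iG(0)}d\nu=0$. Hence $\int e^{iA+i\varepsilon B}d\nu=o(\varepsilon^k)$. On the other hand, $B$ is bounded, and the terms of order $j<k$ in $\varepsilon$ vanish by (H$_j$). So
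$$\int e^{iA+i\varepsilon B}\,d\nu=\frac{(i\varepsilon)^k}{k!}\int e^{iA}B^k\,d\nu+O(\varepsilon^{k+1}).$$
This proves (8), and the induction is complete. ∎

## 4. Peeling

For a signed measure $\nu$ on $\mathcal P_1(\mathbb R^d)$, the words null and tame refer to the identity map $P$.

**Theorem 6.** A tame null finite signed Borel measure $\nu$ on $\mathcal P_1(\mathbb R^d)$ is zero.

*Proof.* Call a direction *good* if it is generic for $|\nu|$-almost every $P$. If $y\neq y'$, then $\langle\theta,y-y'\rangle\ne0$ for almost every $\theta$. By Fubini's theorem, almost every direction is good.

**Step 1: prescribed cuts.** Fix $N$ and good directions $\theta_1,\dots,\theta_{N-1}$. Put $P^{(0)}=P$. For $1\le j<N$, obtain $P^{(j)}$ from $P^{(j-1)}$ by removing the cap of mass $1/N$ in direction $\theta_j$. The $N$th cap is everything that remains, so $P^{(N)}=0$. The centroid of the $j$th cap is
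$$c_j=N\big(b(P^{(j-1)})-b(P^{(j)})\big).$$

Let $f_0,\dots,f_{N-1}$ be bounded Borel functions. Applying Lemma 1 and Proposition 3 alternately shows that
$$\Big(\prod_{i=0}^jf_i\big(b(P^{(i)})\big)\,\nu,\ P^{(j)}\Big)$$
is tame and null for each $j<N$. The signed measure in a null pair has total mass zero. So the image of $\nu$ under $(b(P^{(0)}),\dots,b(P^{(N-1)}))$ is zero, and hence so is its image under $c=(c_1,\dots,c_N)$.

**Step 2: adaptive cuts.** Let $\Theta$ be a finite set of good directions. The conclusion of Step 1 persists if $\theta_j\in\Theta$ is chosen as a Borel function of $c_1,\dots,c_{j-1}$.

Indeed, let $c^\sigma$ be the centroid vector for a prescribed sequence $\sigma\in\Theta^{N-1}$. The event that the rule produces $\sigma$ has the form $\{c^\sigma\in E_\sigma\}$ with $E_\sigma$ Borel. So for every Borel set $E$,
$$\nu\{c\in E\}=\sum_\sigma\nu\{c^\sigma\in E\cap E_\sigma\}=0 .$$

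**Step 3: a rule that makes the caps small.** Fix $n\ge1$ and put $\kappa=n^{-4}$. Choose a finite set $\Theta$ of good directions such that
$$|y|\le(1+\kappa)\max_{\theta\in\Theta}\langle\theta,y\rangle\qquad\text{for all }y.\tag{11}$$
Put $r_l=n(1-l\kappa)$ for $0\le l\le n^4$. A *stage* is a pair $(l,\theta)$ with $\theta\in\Theta$. Order the stages by increasing $l$, breaking ties in a fixed way. Let $J$ be their number, and take $N=2Jn$.

In stage $(l,\theta)$, remove caps of mass $1/N$ in direction $\theta$ until a cap with centroid satisfying $\langle\theta,c_j\rangle\le r_l$ has been removed. Then pass to the next stage. Stop when $N$ caps have been removed. If the stages run out first, remove the remaining caps in a fixed direction from $\Theta$. This is a rule of the kind allowed in Step 2.

After stage $(l,\theta)$ is completed, the remaining measure is carried by $\{\langle\theta,y\rangle\le r_l\}$. By (11), after all stages of level $l$ it is carried by $\{|y|\le(1+\kappa)r_l\}$. In particular, any caps removed after the final stage are carried by $\{0\}$.

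Call the last two caps of each stage, completed or not, *exceptional*. Their total mass is at most $2J/N=1/n$.

Any other cap of stage $(l,\theta)$ is followed in the same stage by a cap whose centroid satisfies $\langle\theta,c_j\rangle>r_l$. It is therefore carried by $\{\langle\theta,y\rangle>r_l\}$. For $l=0$, these caps have total mass at most $P(|y|>n)$. For $l\ge1$, their points also satisfy $|y|\le(1+\kappa)r_{l-1}\le r_l+2n\kappa$, so
$$|y-r_l\theta|^2\le|y|^2-r_l^2\le4n\kappa\,r_{l-1}\le4/n^2 .$$
Each such cap therefore has diameter at most $4/n$.

Let $\Psi_n(P)=N^{-1}\sum_j\delta_{c_j}$. Moving each cap to its centroid moves all of $P$, except for mass at most $1/n+P(|y|>n)$, by at most $4/n$. So $\Psi_n(P)\to P$ weakly for every $P$.

Let $F$ be bounded and weakly continuous. Step 2 gives $\int F(\Psi_n(P))\,d\nu=0$. Letting $n\to\infty$ gives $\int F\,d\nu=0$. Hence $\nu=0$. ∎

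## 5. Proofs of the main theorems

Throughout, $\nu=\mu-\mu'$.

### Proof of Theorem A

Here $\nu$ is null but need not be tame, so we first localize it. Let $E=\{\pm e_1,\dots,\pm e_d\}$ and put
$$\sigma_P(v)=\max_{y\in\operatorname{supp}P}\langle v,y\rangle,\qquad R(P)=\sum_{v\in E}\sigma_P(v).$$
Then $R(P)\ge\operatorname{diam}\operatorname{supp}P\ge0$. For a finitely supported probability measure $Q$ and $s>0$, let
$$Q_\eta=(1-2d\eta)Q+\eta\sum_{v\in E}\delta_{sv/\eta}.$$
We claim that, for each $P\in\mathcal P_c(\mathbb R^d)$,
$$h(Q_\eta,P)\to h(Q,P)+sR(P)\qquad(\eta\downarrow0).\tag{12}$$

In any coupling, the new atoms contribute at most $sR(P)$. The rest of the coupling extends to a coupling of $Q$ and $P$ by adding mass $2d\eta$, so it contributes at most $h(Q,P)+O(\eta)$. This gives the upper bound.

For the lower bound, fix $\beta>0$. Let $S_v$ be $\eta$ times $P$ conditioned on $\{\langle v,y\rangle>\sigma_P(v)-\beta\}$. For small $\eta$ we have $\sum_vS_v\le P$. Coupling each $S_v$ with the atom at $sv/\eta$ contributes at least $s(R(P)-2d\beta)$ in total. The rest, coupled optimally, contributes $h(Q,P)+o(1)$ by (h1). This proves (12).

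By (12) and bounded convergence, the function
$$s\mapsto\int e^{ih(Q,P)+isR(P)}\,d\nu$$
vanishes for $s>0$. Since $R\ge0$, it is holomorphic in the upper half-plane and continuous up to the real axis. By Schwarz reflection it vanishes identically. Dilating $Q$ and conjugating, we see that the image of $\nu$ under $(h(Q,P),R(P))$ is zero.

Hence $\mathbf 1_{\{R\le r\}}\nu$ is null for every $r$. By Lemma 1, so is $\mathbf 1_{\{R\le r,\ |b|\le r\}}\nu$. The latter is carried by measures supported in $\{|y|\le2r\}$, so it is tame. By Theorem 6 it is zero. Let $r\to\infty$. ∎

### Proof of Theorem B

*Part 1.* Agreement on balls means that $\nu$ has zero image under $W_p(Q,\cdot)$ for every $Q$. In particular $\nu$ has total mass zero.

Let $Q\ne\delta_0$ be finitely supported, and let $j(x)=|x|^{p-2}x$, with $j(0)=0$. This is a homeomorphism of $\mathbb R^d$. As $s\to\infty$,
$$|x-y/s|^p=|x|^p-\frac ps\langle j(x),y\rangle+o(1/s)$$
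uniformly on compact sets. Minimizing over couplings gives, for each $P\in\mathcal P_c(\mathbb R^d)$,
$$W_p(D_sQ,P)-sM_p(Q)^{1/p}\ \longrightarrow\ -M_p(Q)^{1/p-1}\,h(j_\#Q,P).$$
Testing against bounded continuous functions shows that $\nu$ has zero image under $h(j_\#Q,\cdot)$. The measures $j_\#Q$ exhaust all finitely supported probability measures other than $\delta_0$, and $h(\delta_0,\cdot)=0$. Theorem A applies.

*Part 2.* Condition (M) is invariant under translations, so assume $0\in U$. Let $Q$ be any finitely supported probability measure, and let $\gamma>0$. For small $s>0$, the measure $D_sQ$ is supported in $U$, so $\int e^{-\gamma W_2^2(D_sQ,P)}d\nu=0$. By (1),
$$\int e^{-\gamma M_2(P)+z\,h(Q,P)}\,d\nu=0\tag{13}$$
for small $z>0$. The left side is entire in $z$, because $|h(Q,P)|\le M_2(Q)^{1/2}M_2(P)^{1/2}$. So (13) holds for all $z\in\mathbb C$.

By uniqueness of Fourier and Laplace transforms, $\nu$ has zero image under $(M_2(P),h(Q,P))$. Let $\mu_r,\mu_r'$ be the restrictions of $\mu,\mu'$ to $\{M_2\le r\}$. Then $\nu_r=\mu_r-\mu'_r$ is null, and $M_1\le\sqrt r$ on this set.

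By Lemma 2, for every unit vector $\theta$, the measures $\mu_r$ and $\mu_r'$ agree on the σ-algebra generated by $L(s)$, $0<s<1$. The nonnegative variable
$$\int|\langle\theta,y\rangle|^k\,dP=\int_0^1|q(u)|^k\,du$$
is measurable for that σ-algebra. So it has the same integral under $\mu_r$ and $\mu'_r$. Taking $\theta=e_1,\dots,e_d$ shows that $\mu'$ also satisfies (M).

Thus $\nu_r$ is tame, and $\nu_r=0$ by Theorem 6. Let $r\to\infty$.

*Part 3.* Apply Part 2 with $U$ the interior of $K$. ∎

## 6. Proof of Corollary C

*Part 1.* Define
$$\mathcal V_\mu(Q)=\int\big(W_2(Q,P)-W_2(\delta_0,P)\big)\,d\mu(P).$$
This is a finite, 1-Lipschitz function on $\mathcal P_2(\mathbb R^d)$.

Let $Q$ be absolutely continuous, and put $\ell(s)=W_2(D_sQ,P)$. This function is $M_2(Q)^{1/2}$-Lipschitz and has at most one zero. Away from that zero, (1) gives, for $s>0$,
$$\ell'(s)=\frac{sM_2(Q)-h(Q,P)}{\ell(s)}=\frac1s\Big\langle\mathrm{Id},\frac{\mathrm{Id}-T_{D_sQ,P}}{W_2(D_sQ,P)}\Big\rangle_{L^2(D_sQ)}.$$
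By Fubini's theorem,
$$\mathcal V_\mu(Q)=\int_0^1\frac1s\big\langle\mathrm{Id},S_\mu(D_sQ)\big\rangle_{L^2(D_sQ)}\,ds .$$
So $\mathcal V_\mu=\mathcal V_{\mu'}$ on absolutely continuous measures, and by density on all of $\mathcal P_2(\mathbb R^d)$.

Now let $Q$ be finitely supported, let $c>0$, and put
$$Q_\eta=(1-\eta)Q+\eta\,\delta_{\sqrt{c/\eta}\,e_1}.$$
Then $M_2(Q_\eta)\to M_2(Q)+c$ as $\eta\downarrow0$. We can couple $Z\sim Q$ and $Z_\eta\sim Q_\eta$ so that they agree outside an event of probability $\eta$. The norms $\|Z_\eta-Z\|_{L^2}$ stay bounded. Gluing and the Cauchy–Schwarz inequality give
$$|h(Q_\eta,P)-h(Q,P)|\le\|Z_\eta-Z\|_{L^2}\sup_{0\le T\le P,\ |T|\le\eta}M_2(T)^{1/2}\longrightarrow0 .$$
Writing $W=W_2(Q,P)$, we conclude from (1) that $W_2^2(Q_\eta,P)\to W^2+c$.

Apply $\mathcal V_\mu=\mathcal V_{\mu'}$ at $Q_\eta$ and at $Q$. Bounded convergence gives $\int(\sqrt{W^2+c}-W)\,d\nu=0$ for every $c>0$. Differentiating in $c$ gives
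$$0=\int\frac{d\nu}{\sqrt{W^2+c}}=\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}e^{-ct}\Big(\int e^{-tW^2}d\nu\Big)\,dt .$$
Applying uniqueness of Laplace transforms twice shows that $\nu$ has zero image under $W$. Theorem B(2) gives $\mu=\mu'$.

*Part 2.* Let $\nu$ be a finite signed measure on the compact space $\mathcal P(K)$ that annihilates all the given functions. Translate so that $0$ is an interior point of $K$. The derivation of (13) used only one value of $\gamma$, so $e^{-\gamma M_2}\nu$ is null. It is also tame, and hence zero by Theorem 6. Thus $\nu=0$. The Hahn–Banach and Riesz theorems give the density.

*Part 3.* Symmetry and the triangle inequality are clear. The function $h$ is continuous on the compact space $\mathcal P(\bar B)\times\mathcal P(K)$, so the integrand is jointly continuous in $(Q,\mu,\mu')$.

If the integral vanishes, the integrand vanishes for every $Q\in\mathcal P(\bar B)$. By dilation it vanishes for every finitely supported $Q$, and Theorem A gives $\mu=\mu'$. Finally, a continuous metric on a compact space induces the topology of that space. ∎
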